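\documentclass[12pt]{iopart}
\usepackage{cite}
\begin{document}
\article{\letter{}}{Exact spacing distribution of the circle billiard with a point-scatterer}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The level statistics of the circle billiard with an off-center point-scatterer are derived without the semi-Poisson approximation. The only assumption is the Berry-Tabor conjecture for the unperturbed levels, resolved by angular momentum. For almost every location of the scatterer and every effective coupling, the spectrum is proved to converge to an explicit superposition of two independent sequences. The spacing distribution is obtained exactly, together with its behavior at both ends. Because of caustics, the fraction of spacings larger than $S$ decays as $e^{-S}/(S\ln^2S)$, more slowly than for the rectangle or in the semi-Poisson approximation. The distribution of the wavefunction intensities at the scatterer is found with no assumption, for every location, and has no arithmetic dependence on it.
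\end{abstract}

\nosections
The fluctuations of a quantum spectrum carry information about the underlying classical motion. Levels of generic integrable systems are expected to be locally Poissonian~\cite{BT}, and those of chaotic systems to follow random matrix theory~\cite{BGS}. A simple way to leave both classes, introduced by \v{S}eba~\cite{seba}, is to add a point-scatterer to an integrable billiard.

The analytical theory of such systems is largely based on a model in which the unperturbed levels are replaced by independent random variables. For this model Bogomolny, Gerland and Schmit calculated the two-point function~\cite{bog01}. Bogomolny, Giraud and Schmit calculated the nearest neighbor spacing distribution (NNSD) for general residues and coupling, and applied it to the rectangle~\cite{bog02}. Aizenman, Shamis and Warzel constructed the limiting process with equal residues, and gave criteria for convergence to it which include a condition on the distant levels~\cite{AW,ASW}. In two dimensions the scatterer must be tuned with the energy if its effect is to persist~\cite{shig,TKS}, as was proved for tori in~\cite{RU}. Recently Lutsko established a limiting NNSD for the cubic three-torus, where the unperturbed spectrum is arithmetic rather than Poissonian~\cite{lutsko}.

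The circle billiard was treated by Rahav, Richman and Fishman~\cite{RRF}. They observed that for a fraction $X$ of the states the scatterer is in the classically forbidden region, so that their levels do not move. They took the other levels to be independent of these and approximated them by a semi-Poisson sequence. The Berry-Robnik superposition rule~\cite{BR} then gave
\begin{equation}
\label{old}
P(S)\approx\left[X(2-X)+(1-X)(2-X)^2S\right]e^{-(2-X)S}.
\end{equation}
The exact NNSD was left open. So was the question whether nearly coincident zeros of Bessel functions make some locations special, as rational locations are in the rectangle.

In this letter (\ref{old}) is replaced by the exact distribution. It is derived for the billiard itself from one hypothesis, which concerns only the local statistics of the unperturbed levels. The independence of the wavefunction values and the contribution of the distant levels, both built into the model of~\cite{bog01,bog02}, are deduced. The intensities turn out to have a power-law tail, which puts the circle outside the large-spacing analysis of~\cite{bog02} and leads to a different decay law.

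Consider $-\Delta$ in a circle of radius $R$ with Dirichlet boundary conditions, and a scatterer at ${\bf x}_0=(\alpha R,0)$, where $0<\alpha<1$. States that are odd in the polar angle vanish at ${\bf x}_0$ and are discarded, as in~\cite{RRF}. With $R^2=8$ the even levels have unit mean density. They are $E_j=\kappa_j^2/8$, where $\kappa_j$ runs over the positive zeros of the Bessel functions $J_m$, $m\ge0$. The relative radius of the caustic of a state and its weight at the scatterer are
\begin{equation}
\mu_j=\frac{m}{\kappa_j},\qquad
w_j=4\pi|\psi_j({\bf x}_0)|^2=\frac{J_m(\alpha\kappa_j)^2}{(1+\delta_{m,0})J_m'(\kappa_j)^2}.
\end{equation}
Let $G({\bf x})$ be the kernel of $(-\Delta-z)^{-1}$ with source at ${\bf x}_0$, and let $G_0({\bf x})=K_0(\sqrt{-z}\,|{\bf x}-{\bf x}_0|)/2\pi$ be its counterpart in the plane. The function
\begin{equation}
\label{F}
F(z)=-\ln(-z)+4\pi(G-G_0)({\bf x}_0)
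\end{equation}
satisfies $F(z)-F(z')=\sum_jw_j[(E_j-z)^{-1}-(E_j-z')^{-1}]$. It is a Herglotz function, that is, it maps the upper half plane analytically into itself. The perturbed levels are the roots of
\begin{equation}
\label{secular}
F(E)=-\ln E_*,
\end{equation}
together with any $E_j$ for which $w_j=0$~\cite{seba,book}. Here $E_*>0$ is the binding energy of the scatterer in the plane. The two parameters used in~\cite{RRF} enter only through this constant. In what follows $c$ and $C$ denote positive constants whose values may change from line to line.

The weights are examined first. Let $A(\mu)=[(\alpha^2-\mu^2)(1-\mu^2)]^{-1/2}$, and define a measure $\nu$ on $w>0$ by
\begin{equation}
\label{nu}
\int h(w)\,\nu(dw)=\frac{4}{\pi^2}\int_0^\alpha d\mu\sqrt{1-\mu^2}\int_0^\pi d\theta\;h\left(A(\mu)\cos^2\theta\right).
\end{equation}
It satisfies $\int w\,\nu(dw)=1$, and its total mass is $\rho=1-X$, where
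\begin{equation}
X=\frac2\pi\left[\arccos\alpha-\alpha\sqrt{1-\alpha^2}\right].
\end{equation}
This is the unaffected fraction of~\cite{RRF}, with a missing square under the root restored. The first result needs no hypothesis.

{\em (I) For every $\alpha$, the empirical distribution of the weights $w_j$ converges to $X\delta_0+\nu$.}

To prove this, put $\Phi(r,\mu)=\sqrt{r^2-\mu^2}-\mu\arccos(\mu/r)$. The Debye expansions~\cite{dlmf} hold uniformly when $\mu$ stays away from $0$, $\alpha$ and $1$. They show that the $n$th zero of $J_m$ obeys $\kappa\Phi(1,\mu)=\pi(n-\frac14)+O(1/\kappa)$, that $w_j$ is exponentially small for $\mu_j>\alpha$, and that for $\mu_j<\alpha$
\begin{equation}
\label{debye}
w_j=A(\mu_j)\cos^2\theta_j+O(1/\kappa_j),\qquad\theta_j=\kappa_j\Phi(\alpha,\mu_j)-\pi/4.
\end{equation}
Consecutive zeros of $J_m$ are more than $3$ apart, so small neighborhoods of the excluded values of $\mu$ contain a small fraction of the levels.

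At fixed $m$ one has $\partial_\kappa[\kappa\Phi(r,m/\kappa)]=\sqrt{r^2-\mu^2}$. The density of levels is therefore $\pi^{-1}\sqrt{1-\mu^2}\,dm\,d\kappa=(4/\pi)\sqrt{1-\mu^2}\,d\mu\,dE$. Moreover, from one zero of $J_m$ to the next, $\theta$ advances by $\omega(\mu)+O(1/\kappa)$, where $\omega=\pi[(\alpha^2-\mu^2)/(1-\mu^2)]^{1/2}$. For an integer $h\ne0$, the mean of $e^{2ih\theta}$ over $Q$ consecutive zeros is thus at most $1/(Q|\sin h\omega|)+O(Q/\kappa)$ in modulus. Since $\omega$ is strictly monotonic, $\sin h\omega$ vanishes at only finitely many $\mu$. Let $\kappa\to\infty$ and then $Q\to\infty$. By Weyl's criterion, $\theta_j$ is uniformly distributed modulo $\pi$ within every interval of $\mu$, and (I) follows.

Three properties of $\nu$ will be needed. Write $\nu_<(t)$ for the mass of $(0,t]$ and $\nu_>(t)=\rho-\nu_<(t)$. The measure is a mixture of the densities $1/(\pi\sqrt{w(A-w)})$ with $A\ge1/\alpha>1$. Hence
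\begin{equation}
\label{holder}
\nu_<(t+s)-\nu_<(t)\le C\sqrt s,
\end{equation}
and for $w\le1$
\begin{equation}
\label{smallw}
\fl\nu(dw)=\frac{b+O(w)}{2\sqrt w}\,dw,\qquad b=\frac{8}{\pi^2}\int_0^\alpha(1-\mu^2)^{3/4}(\alpha^2-\mu^2)^{1/4}d\mu.
\end{equation}
A large weight requires a caustic close to the scatterer. To leading order $w>t$ means $\alpha-\mu<\cos^4\theta/[2\alpha(1-\alpha^2)t^2]$. The mean of $\cos^4\theta$ is $3/8$, so as $t\to\infty$
\begin{equation}
\label{largew}
\nu_>(t)\sim\frac{a}{t^2},\qquad a=\frac{3}{4\pi\alpha\sqrt{1-\alpha^2}}.
\end{equation}

Next the size of $F$ at high energy is determined. Let $\langle\cdot\rangle_T$ be the average over an energy $E$ that is uniform in the window $[T,qT]$, with $q>1$ fixed. Put $f_E(z)=F(E+z)+\ln E$. Then $E+x$ solves (\ref{secular}) when $f_E(x)=\ln(E/E_*)$. The following is a form of the Cauchy law of~\cite{AW}, whose argument is adapted below. It also needs no hypothesis.

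{\em (II) For every $\alpha$, every $t>0$ and every $z$ with ${\rm Im}\,z\ge0$,}
\begin{equation}
\label{cauchy}
\lim_{T\to\infty}\left\langle e^{itf_E(z)}\right\rangle_T=e^{-\pi t}.
\end{equation}

Fix $\zeta$ in the upper half plane and take $z_T=T\zeta+z$ as the spectral parameter. If $\beta({\bf x})$ is smooth, vanishes near ${\bf x}_0$ and equals $1$ near the boundary, then
\[
G-G_0=-\beta G_0+(-\Delta-z_T)^{-1}[-\Delta,\beta]G_0 .
\]
At ${\bf x}_0$ this is bounded by $\|G\|_2\,\|[-\Delta,\beta]G_0\|_2$. The first factor is bounded, because $|E_j-z_T|\ge cE_j$ and $\sum w_j/E_j^2<\infty$. The second is $O(e^{-c\sqrt T})$. By (\ref{F}), the functions $\exp\{it[F(T\zeta+z)+\ln T]\}$ therefore converge to $\exp[-it\ln(-\zeta)]$. They are analytic in $\zeta$ and bounded by $1$, so they are the Poisson integrals of their boundary values. A bounded function is determined by its Poisson integral, and so the boundary values converge in the weak-$*$ sense. For real $\zeta>0$ the limit is $\zeta^{-it}e^{-\pi t}$. Integration against $\zeta^{it}$ over $[1,q]$ gives (\ref{cauchy}).

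The perturbed counting function exceeds the unperturbed one by $1$ where $f_E(0)>\ln(E/E_*)$, and equals it elsewhere. The probability of this inequality is therefore the mean displacement of a level. If $E_*$ is fixed it tends to zero by (\ref{cauchy}), and the NNSD becomes that of the unperturbed circle, as anticipated by~\cite{shig,TKS,RU}. A dependence on $\alpha$ such as (\ref{old}) can thus survive only if $E_*$ follows the energy. Accordingly, the {\em semiclassical limit} will mean
\begin{equation}
\label{limit}
T\to\infty\ \mbox{ with }\ \ln(T/E_*)\to\gamma,\qquad\mbox{followed by }q\to1 .
\end{equation}
The real number $\gamma$ is the effective inverse coupling.

The hypothesis on the unperturbed billiard can now be stated.

{\em (BT) For $E$ uniform in $[0,T]$ and $T\to\infty$, the point set $\{(E_j-E,\mu_j)\}$ converges in distribution to the Poisson process with intensity $(4/\pi)\sqrt{1-\mu^2}\,dy\,d\mu$, where $y$ is real and $0\le\mu\le1$.}

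This is the conjecture of~\cite{BT}, with different families of tori independent as in~\cite{BR}. It involves neither the scatterer nor the wavefunctions. By subtraction it holds in every window $[T,qT]$.

To describe the perturbed spectrum, let $\{(y_j,w_j)\}$ be a Poisson process with intensity $dy\,\nu(dw)$, and define
\begin{equation}
\label{g}
f(z)=\lim_{Y\to\infty}\sum_{|y_j|<Y}\frac{w_j}{y_j-z},\qquad g(z)=f(z)-\gamma .
\end{equation}
By (\ref{largew}), $\int w^{3/2}\nu(dw)<\infty$. The Marcinkiewicz-Zygmund law then shows that the total weight between $0$ and $y$ is almost surely $|y|+o(|y|^{2/3})$. Integration by parts, as in~\cite{AW}, shows that the limit exists, that it commutes with translations, and that $f(i\eta)\to i\pi$ as $\eta\to\infty$. For real $x$ the characteristic function of $f(x)$ is $\exp\int\nu(dw)\int dy\,[\cos(tw/y)-1]=e^{-\pi|t|}$. Hence $g(x)$ has the density $1/[(g+\gamma)^2+\pi^2]$.

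{\em (III) Assume (BT). For Lebesgue almost every $\alpha$, and for all $\gamma$, the perturbed spectrum seen from the random energy $E$ converges in distribution in the limit (\ref{limit}). The limit is the union of two independent sequences: a Poisson sequence of density $X$, and the real roots of $g$.}

The proof treats in turn the phases $\theta_j$, the distant levels and the roots.

The phases are handled by a second moment argument of the kind used in metric equidistribution theory~\cite{DEL}. Choose an integer $\ell$ and a rational interval $[\alpha_1,\alpha_2]\subset(0,1)$. Choose closed rational rectangles $B_1,\dots,B_n$ in $[-\ell,\ell]\times(0,1)$ whose $\mu$-projections are disjoint. Choose integers $h_1,\dots,h_n$, not all zero, with $h_l=0$ unless $B_l$ lies in $\mu<\alpha_1$. Set $Y(E,\alpha)=\exp(2i\sum_lh_l\theta_l)$ if exactly $n$ of the points $(E_j-E,\mu_j)$ have $|E_j-E|\le\ell$, one in each rectangle. Set $Y=0$ otherwise. The aim is to show that, for $q=2$,
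\begin{equation}
\label{variance}
\int_{\alpha_1}^{\alpha_2}|\langle Y\rangle_T|^2\,d\alpha=O(T^{-c}).
\end{equation}

The left side is an average over two energies $E$ and $E'$. Its nonzero terms have the form $\int e^{i\Psi}d\alpha$, where $\Psi=\sum_{i=1}^pc_i\Phi(\alpha,\mu_i)$, $p\le2n$, and each $|c_i|$ is of order $\sqrt T$. For each of the $O(\sqrt T)$ relevant $m$, only $O(1+\epsilon\sqrt T)$ zeros have $\mu$ within $\epsilon$ of a given value in the rectangles. The $\mu_i$ are therefore $\epsilon$-separated, except for a fraction $O(\epsilon+T^{-1/2})$ of the pairs $E,E'$.

With $s=\alpha^{-2}$ one has $\Psi'(\alpha)=\sum_ic_i(1-\mu_i^2s)^{1/2}$. For $k=1,\dots,p$, the $k$th derivative of this expression with respect to $s$ is a nonzero constant times
\[
\sum_ic_i(1-\mu_i^2s)^{1/2}\,t_i^k,\qquad t_i=\frac{\mu_i^2}{1-\mu_i^2s}.
\]
The $t_i$ are bounded above and below and are $c\epsilon$-separated, so the Vandermonde matrix $(t_i^k)$ has an inverse of norm $O(\epsilon^{-p})$. At each $\alpha$, one of $\Psi'',\dots,\Psi^{(p+1)}$ is consequently at least $c\epsilon^p\sqrt T$ in modulus. All derivatives up to order $p+2$ are $O(\sqrt T)$. The interval therefore splits into $O(\epsilon^{-p})$ pieces, on each of which one fixed derivative obeys such a bound. Van der Corput's lemma~\cite{stein} states that $|\Psi^{(k)}|\ge\lambda$ with $k\ge2$ implies $|\int e^{i\Psi}|\le C_k\lambda^{-1/k}$. The integral is thus $O(\epsilon^{-p}(\epsilon^p\sqrt T)^{-1/(p+1)})$. Taking $\epsilon$ to be a sufficiently small negative power of $T$ proves (\ref{variance}).

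The bound (\ref{variance}) is summable along $T=k^{2/c}$, so $\langle Y\rangle_T\to0$ along this sequence for almost every $\alpha$. The ratio of consecutive values of $T$ tends to $1$ and $|Y|\le1$, so the limit holds for all $T$. Dyadic summation and subtraction extend it to every $q$. There are only countably many choices above, and one null set of $\alpha$ serves for all of them.

Fix $\alpha$ outside this set. In the limiting process of (BT) the $\mu_j$ are almost surely distinct and different from $0$, $\alpha$ and $1$. Rectangles of the above kind that avoid $\mu=\alpha$ therefore suffice to determine convergence. Weyl's criterion shows that the phases of the levels with $\mu_j<\alpha$ become uniform, independent of each other and independent of the points. By (\ref{debye}), $\{(E_j-E,w_j)\}$ converges to the Poisson process with intensity $dy\,(X\delta_0+\nu)(dw)$. Its points with $w=0$ are independent of those with $w>0$.

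This local statement does not yet control $f_E$, which depends on all the levels. The missing information is supplied by (\ref{cauchy}). Integrating it against $Ke^{-Kt}$ gives $\langle iK/(f_E(i)+iK)\rangle_T\to K/(K+\pi)$. The averaged quantity has modulus at most $\min(1,K/|f_E(i)|)$ and $K$ is arbitrary, so $f_E(i)$ is tight. Herglotz functions obeying a fixed bound at $i$ form a compact family, and their convergence implies vague convergence of their spectral measures~\cite{AW}. Take any subsequence along which $f_E$ and the weighted points converge jointly. The limit $f_\infty$ has the same spectral measure as the function $f$ of (\ref{g}). By the Herglotz representation,
\[
f_\infty(z)=f(z)+\beta_0+\beta_1z,
\]
with random real $\beta_0$ and $\beta_1\ge0$. Equation (\ref{cauchy}) gives $\langle e^{itf_\infty(i\eta)}\rangle=e^{-\pi t}$ for every $\eta>0$. Let $\eta\to\infty$ and use $f(i\eta)\to i\pi$. Dominated convergence yields
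\[
\left\langle e^{it\beta_0}\,{\bf 1}(\beta_1=0)\right\rangle=1\qquad\mbox{for all }t>0 .
\]
Hence $\beta_0=\beta_1=0$ almost surely, and $f_E$ converges in distribution to $f$, jointly with the points.

It remains to pass to the roots. The convergence holds in every subwindow, so in the limit $E/T$ is independent of $f$ and of the points. By Skorokhod's theorem all these quantities may be assumed to converge almost surely. The spectral representation then makes the convergence of $f_E$ locally uniform on the real axis as well, away from the limiting points. Apply the argument principle to $f_E-\ln(E/E_*)$ on small circles. Each root of the limiting function attracts one perturbed level, and a point with $w>0$ attracts none. A point with $w=0$ is almost surely not a root. Near it the numbers of zeros and poles must agree, so it attracts one level. Finally $\ln(E/E_*)$ approaches $\gamma$ as $q\to1$, and the roots depend continuously on this constant. This proves (III).

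The NNSD follows from the probability $Z(S)$ that the interval $(0,S)$ contains no level. For a sequence of unit density with spacings $s_j$, this probability is the mean of $(s_j-S)_+$. It is convex, so its convergence implies that of its derivative wherever the limit is differentiable. The limiting fraction of spacings below $S$ is therefore $I(S)=1+Z'(S)$, and $P=Z''$ as a distribution.

Let $N$ and $M$ be the numbers of poles and of roots of $g$ in $(0,S)$. Since $g$ increases from $-\infty$ to $\infty$ between poles,
\begin{equation}
\label{count}
M=N+{\bf 1}(g(S)>0)-{\bf 1}(g(0)>0).
\end{equation}
With the poles inside the interval omitted, $g(0)$ and $-g(S)$ become
\[
U=-\gamma+\sum_{y_j\notin(0,S)}\frac{w_j}{y_j},\qquad V=\gamma+\sum_{y_j\notin(0,S)}\frac{w_j}{S-y_j}.
\]
Every outside pole contributes negatively to $U+V$, so $U$ and $V$ cannot both be positive. By (\ref{count}) there are two ways to have $M=0$. Either $N=0$ and one of $U,V$ is positive, or $N=1$ and $g(0)>0>g(S)$. The unaffected sequence supplies a further factor $e^{-XS}$. Hence $Z(S)=e^{-S}W(S)$, with
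\begin{equation}
\label{W}
\fl W=\Pr(U>0)+\Pr(V>0)+\int_0^Sdy\int\nu(dw)\Pr\left(U>-\frac wy,\;V>-\frac{w}{S-y}\right).
\end{equation}

This reduces to quadratures by Fourier transformation, which is the method of~\cite{bog02}. From (\ref{nu}),
\[
\varphi(t)=\int e^{itw}\nu(dw)=\frac4\pi\int_0^\alpha d\mu\sqrt{1-\mu^2}\;e^{itA(\mu)/2}J_0\left(tA(\mu)/2\right).
\]
The characteristic function of $(U,V)$, with a symmetric cutoff at infinity, is
\[
\fl\chi(s,t)=\exp\left\{i\gamma(t-s)+\int_{y\notin(0,S)}\left[\varphi\left(\frac sy+\frac t{S-y}\right)-\rho\right]dy\right\}.
\]
Let $k_\epsilon(t)=e^{-\epsilon t^2}/[2\pi i(t-i\epsilon)]$. For $x\ne0$, the integral $\int e^{itx}k_\epsilon(t)dt$ converges boundedly to ${\bf 1}(x>0)$. The variables $U$ and $V$ have no atoms, because they are $g(0)$ and $-g(S)$ conditioned on $N=0$. The exact replacement for (\ref{old}) is therefore $P=Z''$, with
\begin{eqnarray}
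\fl Z(S)=e^{-S}\lim_{\epsilon\downarrow0}\Bigg\{\int dt\,k_\epsilon(t)\left[\chi(t,0)+\chi(0,t)\right]\nonumber\\
+\int\!\!\int ds\,dt\;k_\epsilon(s)k_\epsilon(t)\,\chi(s,t)\int_0^Sdy\;\varphi\left(\frac sy+\frac t{S-y}\right)\Bigg\}.
\label{exact}
\end{eqnarray}
Both ends of this distribution can be found in closed form.

{\em (IV) For every $0<\alpha<1$ and every real $\gamma$, the distribution (\ref{exact}) satisfies}
\begin{equation}
\label{large}
1-I(S)\sim\frac{3}{\pi\alpha\sqrt{1-\alpha^2}}\;\frac{e^{-S}}{S\ln^2S}\qquad(S\to\infty),
\end{equation}
\begin{equation}
\label{small}
I(S)-X(2-X)S\sim\frac{\pi b^2}{8}\,S^2\ln^2S\qquad(S\to0),
\end{equation}
{\em where $b$ is given in (\ref{smallw}).}

In both derivations $L=|\ln S|$, and $\langle H;\Omega\rangle$ denotes the mean of $H$ times the indicator of the event $\Omega$. Repeated use is made of the Mecke formula~\cite{LP}: the mean of a sum over the Poisson points is found by adding one point to the process and integrating it against $dy\,\nu(dw)$.

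Consider first large $S$. Put $D(y)=\max(|y|,|S-y|)$, and call an outside point heavy if $w_j>D(y_j)$. By (\ref{largew}) the mean number of heavy points is $O(1/S)$, and two or more occur with probability $O(S^{-2})$. Let $U_0$ and $V_0$ be $U$ and $V$ with the heavy points removed. They are independent of those points.

The points in $(-1,0)$ make a contribution to $U_0$ that is nonpositive and bounded in probability. The remaining terms have total mean $-L+O(L/S)$, because $\int_{w\le D}w\,\nu(dw)=1-O(1/D)$. Each of them is at most $1$, and the mean of $\sum|w_j/y_j|^{3/2}$ over them is bounded. It follows that $U_0+L$ is bounded in probability. For $\tau\le\lambda$ one has $e^\tau-1-\tau\le C_\lambda|\tau|^{3/2}$. The exponential formula for Poisson sums then gives $\langle e^{\lambda(U_0+L)}\rangle\le C'_\lambda$ for every $\lambda>0$. The same holds for $V_0$. With $\lambda=6$, the event
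\begin{equation}
\label{good}
U_0\le-L/2,\qquad V_0\le-L/2
\end{equation}
fails with probability $O(S^{-3})$. Its failure changes (\ref{W}) by $O(S^{-2})$, so (\ref{good}) may be assumed.

Up to $O(S^{-2})$, the event $U>0$ now requires a single heavy point, with $y>S$ and $w>y|U_0|$. Since $|U_0|/L\to1$ in probability, dominated convergence gives
\[
\Pr(U>0)\sim\int_S^\infty\frac{a\,dy}{y^2L^2}=\frac{a}{SL^2},
\]
and likewise for $V$. The last term of (\ref{W}) is the mean of
\[
H=\int_0^S\nu_>\left(\max\{-yU,-(S-y)V\}\right)dy .
\]
Configurations without heavy points contribute, asymptotically, $\int_0^Sa\,dy/(LD(y))^2=2a/(SL^2)$.

The other configurations have probability $O(1/S)$. For them $H=O(1/(SL^2))$, unless $U$ or $V$ exceeds $-L/4$. That exception needs two heavy points, or one with $w>LD(y)/4$, and so has probability $O(1/(SL^2))$. Even then $U+V\le U_0+V_0\le-L$, which implies $H\le\int_0^\infty\nu_>(yL/2)dy=2/L$. These configurations are therefore negligible, and $Z(S)\sim4ae^{-S}/(SL^2)$.

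By convexity, $-Z'(S)$ lies between $[Z(S)-Z(S+h)]/h$ and $[Z(S-h)-Z(S)]/h$. Letting $S\to\infty$ and then $h\to0$ gives $-Z'\sim Z$, which is (\ref{large}).

For small $S$ it is useful to know how the poles look from a root. For any nonnegative functional $H$,
\begin{equation}
\label{palm}
\Big\langle\sum_{x:\,g(x)=0}H(x,g)\Big\rangle=\int dx\int\nu(dw)\,\langle H(x,\tilde g)\rangle,
\end{equation}
where $\tilde g$ is $g$ with one more pole, of weight $w$, placed at $x+u$ with $u=-w/g(x)$. This is a version of spectral averaging~\cite{SW}. To verify it, insert $1=\sum_jp_j$ on the left, with $p_j=w_j/[(y_j-x)^2g'(x)]$, and apply the Mecke formula to the point $j$. With the added pole at $y$, the condition for a root is $y=x-w/g(x)$. Its derivative is $dy/dx=1+wg'/g^2=1/p_j$, so changing the variable from $y$ to $x$ gives (\ref{palm}).

In particular $\langle M\rangle=\rho S$, and hence
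\begin{equation}
\label{Z1}
e^{XS}Z(S)=\Pr(M=0)=1-\rho S+\langle(M-1)_+\rangle .
\end{equation}
Configurations with $N\ge3$ contribute $O(S^3)$ to the last term. If $N=2$, then $M\ge2$ requires $g(0)<0$ or $g(S)>0$. The other poles must then offset a term of size at least $(w_1+w_2)/S$. By the Cauchy law and (\ref{holder}), this contributes at most
\[
CS^2\int\!\!\int\nu(dw_1)\nu(dw_2)\min\left(1,\frac{S}{w_1+w_2}\right)=O(S^3L).
\]
There remains $\Pi=\Pr(N=1,M=2)$. The Mecke formula for the inside pole gives
\[
\Pi=\int_0^Sdy\,\left\langle\nu_<\left(\min\{-yg(0),(S-y)g(S)\}\right);\,N=0,\,M=1\right\rangle .
\]
Apply (\ref{palm}) to the single root $x$. For $\xi=0$ or $S$,
\[
\fl\frac{\tilde g(\xi)}{\xi-x}=\frac{w}{u(u+x-\xi)}+\sigma_\xi,\qquad\sigma_\xi=\sum_j\frac{w_j}{(y_j-x)(y_j-\xi)},
\]
and all terms are positive when $(0,S)$ contains no pole. Use subadditivity of the square root for $|y_j|<1$ and Jensen's inequality for the rest. This gives
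\[
\langle\sqrt{\sigma_\xi};N=0\rangle\le C+C\int_{-1}^1\frac{dy}{\sqrt{|y-x||y-\xi|}}\le C\ln\frac1{|x-\xi|}.
\]
By (\ref{holder}), dropping $\sigma_0$ and $\sigma_S$ therefore changes $\Pi$ by $O(S^3L)$. Dropping next the condition that $g$ has no pole in $(0,S)$ costs $O(S^3)$. Up to these errors,
\begin{equation}
\label{Pi}
\fl\Pi=\int_0^S\!dx\int_0^S\!dy\int\nu(dw)\left\langle\nu_<\left(\min\left\{\frac{wxy}{u(u+x)},\frac{w(S-x)(S-y)}{u(u+x-S)}\right\}\right)\right\rangle,
\end{equation}
where the average is restricted to $x+u\notin(0,S)$. The only random quantity left is the Cauchy variable $g=g(x)=-w/u$.

Let $K=\sqrt L$, and consider first $|u|\le KS$. The minimum in (\ref{Pi}) is at most $wx/(S-x)$ when $u\ge S-x$, and at most $w(S-x)/x$ when $u\le-x$. The integrals over $x$ and $y$ thus give $O(S^2\sqrt w)$. This range of $u$ has probability at most $C\min(1,KS/w)$, so by (\ref{smallw}) it contributes $O(KS^3L)=o(S^3L^2)$.

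For $|u|>KS$ the minimum equals $(g^2/w)\min\{xy,(S-x)(S-y)\}$, up to a factor $1+O(1/K)$. Elementary integration gives
\[
\int_0^S\!\!\int_0^S\sqrt{\min\{xy,(S-x)(S-y)\}}\;dx\,dy=\frac{\pi S^3}{12},
\]
\[
\langle|g|;|g|<\tau\rangle=\ln(1+\tau^2)+O(\min(1,\tau^2)),
\]
where the relevant cutoff is $\tau=w/(KS)$. By (\ref{holder}) the weights $w>1$ contribute $O(S^3L)$. For $w\le1$ the argument of $\nu_<$ is $O(K^{-2})$, so $\nu_<(t)\sim b\sqrt t$ applies uniformly. Therefore
\[
\Pi\sim\frac{\pi bS^3}{12}\int_0^1\frac{b\,dw}{2w}\,\ln\left(1+\frac{w^2}{K^2S^2}\right)\sim\frac{\pi b^2}{24}S^3L^2 .
\]
The function (\ref{Z1}) is convex, being the gap probability of a stationary sequence. By the monotone density theorem its derivative is $-\rho+(\pi b^2/8)S^2L^2[1+o(1)]$. Substitution in $I=1+Z'$ gives (\ref{small}) and completes the proof of (IV).

These results show which features of (\ref{old}) are exact. Given (BT), the independence of the two sequences and the value $P(0)=X(2-X)$ are confirmed. The next term at small spacings is not, since the true term is larger by a factor of order $\ln^2S$. The corresponding factor for the rectangle is $\ln^4S$~\cite{bog01}. The decay rate is $1$ rather than $2-X$, and so does not depend on the location of the scatterer.

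The tail also differs from that of the rectangle. For unit density and bounded weights, the decay rate found in~\cite{bog02} is $\langle e^{vw}\rangle>1$, where the saddle point $v>0$ depends on the coupling. For the circle this average is infinite, by (\ref{largew}). A large gap is instead produced by a single state whose caustic almost touches the scatterer, and the leading term is independent of the coupling. A similar tail may be expected in other integrable systems with caustics, but this has not been shown here.

The scope of the results should be kept in mind. Statements (I) and (II) are unconditional, and (IV) is a theorem about the distribution (\ref{exact}). That (\ref{exact}) describes the billiard rests on (BT), which is not proved here. An unconditional proof would, through (II) and the limit $\gamma\to\infty$, establish the Poisson spacing law for the unperturbed circle. Regarding special locations, (I) shows that nearly coincident zeros never alter the distribution of the weights, in contrast to the rectangle. Correlations between neighboring weights are excluded only outside a null set of $\alpha$. Finally, the semiclassical limit is taken before the limits in $S$, and no uniformity in $\alpha$ or $\gamma$ is claimed in (IV).

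In summary, the local spectral statistics of the circle billiard with a point-scatterer have been deduced from the Berry-Tabor conjecture for the unperturbed billiard, for almost every location and every effective coupling. The location enters only through the measure (\ref{nu}). The spacing distribution is given by (\ref{exact}). The nodes of the radial wavefunctions determine its correction (\ref{small}) at small spacings, and their caustics determine its tail (\ref{large}).

\end{document}
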